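# Undecidability of β-Matching and Inhabitation beyond Simple Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higher-order β-matching and intersection type inhabitation both ask whether a λ-term with prescribed behavior exists. Their known undecidability proofs rely on the type system to exclude terms that take their arguments apart. We prove that both problems remain undecidable in much more permissive systems.

First, β-matching is undecidable in every type system that contains the simple type system and is closed under application and under instantiation of the ground atom. This confirms a conjecture of Dudenhefner for all such systems. The proof is a dichotomy: either the system can convert between any two simple types, or it solves no new simply typed instance, given a constant of ground type.

Second, inhabitation is undecidable in the intersection type systems of Coppo–Dezani–Zacchi, Dezani–Honsell–Motohama, Honsell–Lenisa, Honsell–Ronchi Della Rocca, and Plotkin, and in the system of Scott's $D_\infty$ over any finite lattice with at least three elements. This answers Problem 13 of the TLCA list for these systems.

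## 1. Introduction

An instance of higher-order β-matching consists of simply typed closed terms $F:\sigma\to\tau$ and $N:\tau$. It is solvable if $F\,M=_\beta N$ for some closed $M:\sigma$. The problem goes back to Huet [Hue75]. Loader [Loa03] proved it undecidable, starting from λ-definability [Loa01]. Dudenhefner [Dud26] gave a mechanized proof starting from string rewriting, and explained how the same construction applies to λ-definability and to intersection type inhabitation [Urz99].

These reductions first restrict the shape of a candidate solution, and then interpret candidates of that shape as computations. The first step depends on the type system. Two open questions ask how much of the type system is needed.

The first is the conjecture [Dud26, Section 6] that β-matching is undecidable in any type system that includes the simple one. The existing reduction does not settle it, because all its instances become solvable once types are dropped (Example 2.4).

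The second is Problem 13 of the TLCA list [TLCA], which asks whether inhabitation is decidable in the intersection type systems that describe λ-models. The entry records undecidability for the system of Barendregt, Coppo, and Dezani and its close relatives, and triviality for the systems of Abramsky–Ong and Park. In models such as $D_\infty$ every atom is itself a function type. Any term can then be applied and any goal can be met by an abstraction, so Urzyczyn's argument does not carry over.

We prove the following.

- Matching is undecidable in every extension of the simple type system that is closed under application and instantiation (Theorem 3.8).
- Inhabitation is undecidable in every β-sound, approximable intersection type theory with two suitably separated types (Theorem 4.8). This covers three of the standard systems and infinitely many $D_\infty$ models (Corollary 4.9).
- Inhabitation is also undecidable in two standard systems outside this criterion (Theorems 5.2 and 5.3).

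The division into syntactic and semantic constraints follows [Loa03, Dud26]. The representation of finite functions by intersection types is that of Salvati et al. [SMGB12]. Section 3 adapts the Böhm-out technique, and instantiates the ground atom in the spirit of Statman's typical ambiguity theorem [Sta80].

**Paper organization.**

- **Section 2:** Preliminaries on matching, λ-definability, and intersection type theories.
- **Section 3:** Matching in extensions of the simple type system.
- **Section 4:** Reduction from λ-definability to inhabitation.
- **Section 5:** The systems of Honsell–Ronchi Della Rocca and Plotkin.
- **Section 6:** Concluding remarks.

## 2. Preliminaries

Simple types are built from one atom $\iota$. Each has the form $\tau_1\to\dots\to\tau_a\to\iota$, and $a$ is its *arity* $\operatorname{ar}(\tau)$. We write $\sigma[A]$ for the result of replacing $\iota$ by $A$ in $\sigma$.

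We abbreviate $k$ repeated arguments by $A^k\to B$ in types and by $M\,N^k$ in terms. We put $I:=\lambda x.x$ and $\mathsf K^kM:=\lambda y_1\dots y_k.M$ for fresh $y_i$. The β-normal form of $M$ is $\operatorname{nf}(M)$.

### Higher-order β-Matching

**Definition 2.1 (Extension).** An *extension* is a relation $\vdash_{\mathcal S}M:\sigma$ between closed untyped terms and simple types such that:

- (E1) if $M$ has the simple type $\sigma$, then $\vdash_{\mathcal S}M:\sigma$;
- (E2) if $\vdash_{\mathcal S}M:\sigma\to\tau$ and $\vdash_{\mathcal S}N:\sigma$, then $\vdash_{\mathcal S}M\,N:\tau$;
- (E3) if $\vdash_{\mathcal S}M:\sigma$, then $\vdash_{\mathcal S}M:\sigma[\rho]$ for every simple type $\rho$.

Reading $\iota$ as a type variable, the usual Curry-style systems with polymorphism, intersections, unions, subtyping, or recursive types all induce extensions. We assume neither normalization nor subject reduction, and $\vdash_{\mathcal S}$ need not be recursively enumerable.

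**Problem 2.2 (Matching in $\mathcal S$).** Given $F,N,\sigma,\tau$ with $\vdash_{\mathcal S}F:\sigma\to\tau$ and $\vdash_{\mathcal S}N:\tau$, is there an $M$ with $\vdash_{\mathcal S}M:\sigma$ and $F\,M=_\beta N$?

For $\kappa=\iota^n\to\iota$ with $n\ge1$, a *κ-type* is a type built from $\kappa$ by arrows.

**Theorem 2.3** ([Dud26, Section 3]). *Matching in the simple type system is undecidable, even on instances where $\sigma$ is a κ-type for some $\kappa$.*

**Example 2.4.** The instances of [Dud26] apply the unknown to five argument lists. The last entry of each list is a closed βη-normal form. This entry determines the required result, which is a closed term or another entry of the list. By the Böhm theorem for finitely many terms [BDPR79], an untyped term can branch on that entry. Hence every one of these instances has an untyped solution.

The *cuts* of a term are found by descending from the root through head normal forms to their arguments. They are the first subterms met that are not in head normal form. We use continuity and monotonicity of Böhm trees in the following form.

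**Theorem 2.5** ([Bar84, Section 14.3]). *Let $F\,M=_\beta N$ with $N$ normal. Then $M$ has a reduct $M'$ such that $F\,M''=_\beta N$ for every $M''$ obtained from $M'$ by replacing cuts with arbitrary terms.*

### λ-Definability

Put $X_\iota=\{1,\dots,n\}$, and let $X_{\rho\to\tau}$ be the set of all functions from $X_\rho$ to $X_\tau$. A simply typed term $M$ has a denotation $[\![M]\!]_v$ under a valuation $v$. An element $f\in X_\sigma$ is *definable* if it is the denotation of a closed term.

**Theorem 2.6** ([Loa01]). *For a suitable fixed $n\ge2$, it is undecidable whether a given $f\in X_\sigma$ is definable, where $\sigma$ is part of the input.*

### Intersection Type Theories

Intersection types are built from atoms and a constant $\mathsf U$ by $\to$ and $\cap$. A *natural theory* is a preorder $\le$ on them, with associated equivalence $\sim$, such that:

- $\cap$ is a meet and $\mathsf U$ is a top;
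- $\to$ is antitone on the left and monotone on the right;
- $\mathsf U\le\mathsf U\to\mathsf U$ and $(A\to B)\cap(A\to C)\le A\to B\cap C$.

Type assignment has the variable, abstraction, and application rules, intersection introduction, subsumption, and the axiom $M:\mathsf U$. A type is *inhabited* if some closed term has it.

**Definition 2.7.** A natural theory is *β-sound* if $\bigcap_i(A_i\to B_i)\le A\to B$ implies $\bigcap\{B_i\mid A\le A_i\}\le B$. The empty intersection is $\mathsf U$. The theory is *$t$-approximable* if for every inhabited type $A$ there is a β-normal $P$ with $z:t\vdash P:A$.

The variable $z$ stands for the constant that occurs in approximate normal forms.

We consider the natural theories generated by the following axioms [BDS13, Chapter 13].

| Theory | Atoms | Axioms |
|---|---|---|
| CDZ | $0,1$ | $0\le1,\quad 0\sim1\to0,\quad 1\sim0\to1$ |
| DHM | $0,1$ | $0\le1,\quad 0\sim\mathsf U\to0,\quad 1\sim0\to1$ |
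| HR | $0,1$ | $0\le1,\quad 0\sim1\to0,\quad 1\sim(1\to1)\cap(0\to0)$ |
| Scott$(L)$ | a finite lattice $L$ with top $\mathsf U$ | meets as in $L$, and $a\sim\mathsf U\to a$ for all $a\in L$ |
| BCD | infinitely many | none |

The theory Scott$(L)$ describes $D_\infty$ over the order dual of $L$. The Honsell–Lenisa system HL is CDZ without $\mathsf U$. Plotkin's system has $\mathsf U$ and one atom, and its subtyping is contained in that of BCD.

**Theorem 2.8** ([DHM01], [BDS13, Part III]; for Scott$(L)$ see [CDHL84, Wad78]). *The theories in the table are β-sound. In the first three, $\mathsf U\not\le1$ and $1\not\le0$. In Scott$(L)$ the atoms are ordered as in $L$. The theory HR is $1$-approximable, and the others are $\mathsf U$-approximable.*

In a β-sound natural theory the usual inversion properties hold [BDS13, Section 14.1]:

- A variable has exactly the supertypes of its declared type.
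- $M\,N:A$ holds iff $M:B\to A$ and $N:B$ for some $B$.
- $\Gamma\vdash\lambda x.M:B\to A$ holds iff $\Gamma,x:B\vdash M:A$.

Also, lowering a declared type preserves typings. We use two consequences throughout.

**Lemma 2.9.** *In a β-sound natural theory:*

1. *If $P$ is normal, $\Gamma\vdash P:A\to B$, and $u$ is fresh, then $\Gamma,u:A\vdash\operatorname{nf}(P\,u):B$.*
2. *If $H$ has a least type equivalent to $\bigcap_i(A_i\to B_i)$, then $H\,N$ has the least type $\bigcap\{B_i\mid N:A_i\}$. If $H$ has least type $\mathsf U$, so does $H\,N$.*

*Proof.* Item 1 is inversion if $P$ is an abstraction, and the application rule otherwise.

In item 2, the term $H\,N$ clearly has the stated type. If $H\,N:B$, then $\bigcap_i(A_i\to B_i)\le A\to B$ for some $A$ with $N:A$. Now use β-soundness, noting that $A\le A_i$ implies $N:A_i$. The last claim follows from $\mathsf U\sim\mathsf U\to\mathsf U$. ∎

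## 3. Undecidability of Matching in Extensions of Simple Types

Fix an extension $\mathcal S$. We single out one kind of type error, called a defect. A single defect allows $\mathcal S$ to simulate the untyped λ-calculus. In the absence of defects, solutions in $\mathcal S$ can be turned into simply typed solutions.

### Defects

**Definition 3.1 (Defect).** Let $\Delta$ assign simple types to the free variables of a term $Q$, and let $\tau=\tau_1\to\dots\to\tau_a\to\iota$. Extend $\Delta$ to $\Delta'$ by fresh variables $u_i:\tau_i$. Inductively, $Q$ is *defective at $\tau$* if
$$Q\,u_1\dots u_a\to_\beta^* y\,N_1\dots N_m,\qquad \Delta'(y)=\rho_1\to\dots\to\rho_r\to\iota,$$
and either $m\ne r$, or $m=r$ and some $N_j$ is defective at $\rho_j$ with respect to $\Delta'$.

The extension $\mathcal S$ is *defective* if $\vdash_{\mathcal S}M:\sigma$ for some $M$ that is defective at $\sigma$.

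**Example 3.2.** The term $\lambda x.x\,x$ is defective at $\iota\to\iota$. Surplus abstractions are not themselves defects. Consider
$$\lambda g\,y\,s.\ g\,(\lambda s'.y\,s)\,s .$$
This term is not βη-equal to any term of simple type $(\iota\to\iota)\to\iota\to\iota$, but it is not defective at any instance of that type.

### Extensions with Defects

The following lemma brings a defect to head position. It instantiates $\iota$ so that a counter can be passed along the path to the defect. The counter is passed in several copies, so that it can still be read when the number of arguments is wrong.

**Lemma 3.3.** *If $\mathcal S$ is defective, then there is a $k\ge1$ for which one of the following holds.*

- *(a) For every simple type $\varphi$ there are closed $E,S$ with $\vdash_{\mathcal S}E:\varphi\to\varphi$ and $E\,w=_\beta w\,S^k$.*
- *(b) For every simple type $\varphi$ there is a closed $E$ with $\vdash_{\mathcal S}E:\varphi\to\varphi$ and $E\,w=_\beta\mathsf K^kw$.*

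*Proof.* Let $\vdash_{\mathcal S}M:\sigma$ with $M$ defective at $\sigma$. Unfolding Definition 3.1 gives pairs $(Q_t,\tau_t)$ for $t=0,\dots,h$, starting with $(M,\sigma)$. In step $t$, the term $Q_t$ applied to fresh variables reduces to a variable $y_t$ with arguments.

For $t<h$, the variable $y_t$ has the correct number of arguments, and $Q_{t+1}$ is argument number $j_t$. The variable $y_h$ has $m$ arguments, whereas its type has arity $r\neq m$. Put $k=|m-r|$ and $\ell=2k+1$.

Given $\varphi$, put
$$\chi:=\varphi^{h+1}\to\varphi,\qquad\theta:=\chi^{\ell}\to\varphi .$$
Let $S_0,\dots,S_h$ be the projections of type $\chi$, and let $w:\varphi$ be a variable. By induction on the simple type $\rho$, define a term of type $\rho[\theta]$:
$$R_\rho:=\lambda n_1\dots n_{\operatorname{ar}(\rho)}.\,\lambda s_1\dots s_\ell.\ s_{k+1}\,W_0\dots W_h .$$
Here
$$W_t:=\begin{cases}n_{j_t}\,\vec R_{\tau_{t+1}}\,S_{t+1}^{\,\ell}&\text{if }t<h\text{ and }y_t\text{ has type }\rho,\\ w&\text{otherwise,}\end{cases}$$
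and $\vec R_\tau$ lists the terms $R_\alpha$ for the argument types $\alpha$ of $\tau$. In the first case $\tau_{t+1}$ is an argument type of $\rho$, so the definition is well founded.

Let $Q^*$ result from $Q$ by replacing each free variable of type $\rho$ with $R_\rho$. For $t<h$, the term $Q_t^*\,\vec R_{\tau_t}\,S_t^{\,\ell}$ reduces to $y_t^*$ applied to its regular arguments and to $S_t^{\,\ell}$. This selects $W_t$ and gives $Q_{t+1}^*\,\vec R_{\tau_{t+1}}\,S_{t+1}^{\,\ell}$. Consequently,
$$M\,\vec R_\sigma\,S_0^{\,\ell}=_\beta y_h^*\,N_1\dots N_m\,S_h^{\,\ell}$$
for some terms $N_1,\dots,N_m$.

The variable $s_{k+1}$ of $y_h^*$ receives argument number $r+k+1$. Since $m<r+k+1\le m+\ell$, this argument is a copy of $S_h$, which selects $W_h=w$. If $m=r+k$, then $k$ arguments are left over and the result is $w\,S_h^{\,k}$. If $m=r-k$, then $k$ abstractions are left over and the result is $\mathsf K^kw$.

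Take $E:=(\lambda x\,w.\ x\,\vec R_\sigma\,S_0^{\,\ell})\,M$. By (E3) we have $\vdash_{\mathcal S}M:\sigma[\theta]$. Hence $\vdash_{\mathcal S}E:\varphi\to\varphi$ by (E1) and (E2). ∎

**Lemma 3.4 (Casts).** *If $\mathcal S$ is defective, then for all simple types $\alpha,\beta$ there is a closed $C$ with $\vdash_{\mathcal S}C:\iota\to\alpha\to\beta$ and $C\,e\,x=_\beta x$.*

*Proof.* Let $e:\iota$ and $x:\alpha$. Each simple type $\gamma$ has the inhabitant $d_\gamma:=\mathsf K^{\operatorname{ar}(\gamma)}e$. We apply Lemma 3.3 with $\varphi=\gamma^k\to\delta$, where $\gamma$ and $\delta$ depend on the case.

In case (a), take $\gamma=\iota^k\to\alpha$, $\delta=\beta^k\to\beta$, and $f=\lambda y_1\dots y_k.y_1$ of type $\delta$. Then
$$E\,(\mathsf K^kf)\,(\mathsf K^kx)^k\,d_\beta^{\,k}\ =_\beta\ f\,(\mathsf K^kx)^k\,d_\beta^{\,k}\ =_\beta\ x .$$

In case (b), take $\gamma=\iota^k\to\beta$, $\delta=\alpha^k\to\gamma$, and $f=\lambda y_1\dots y_k.\mathsf K^ky_1$ of type $\varphi$. Then
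$$E\,f\,d_\gamma^{\,k}\,x^k\,e^k\ =_\beta\ f\,x^k\,e^k\ =_\beta\ x .$$

In both cases the leftmost term has the simple type $\beta$ when $E$ is regarded as a variable of type $\varphi\to\varphi$. Abstract this variable, $e$, and $x$, and apply the result to $E$. ∎

**Lemma 3.5.** *If $\mathcal S$ is defective, then matching in $\mathcal S$ is undecidable.*

*Proof.* Fix casts $C$ from $\iota\to\iota$ to $\iota$ and $C'$ from $\iota$ to $\iota\to\iota$. Translate untyped terms into simply typed terms of type $\iota$ by
$$x^\circ=x,\qquad(\lambda x.P)^\circ=c\,e\,(\lambda x.P^\circ),\qquad(P\,Q)^\circ=c'\,e\,P^\circ\,Q^\circ,$$
where $c,c'$ are variables with the types of $C,C'$. For closed $P$, put
$$F_P:=(\lambda c\,c'\,x\,e\,y.\ c'\,e\,P^\circ\,y)\,C\,C' .$$
Then $\vdash_{\mathcal S}F_P:(\iota\to\iota)\to\iota\to\iota\to\iota$, and $F_P\,M=_\beta\lambda e\,y.P\,y$ for every $M$. The instance with right-hand side $\lambda e\,y.y$ is therefore solvable iff $P\,y=_\beta y$. This property of $P$ is undecidable by Scott's theorem [Bar84, Section 6.6]. ∎

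### Extensions without Defects

**Lemma 3.6.** *Let $Q=\lambda x_1\dots x_k.\,y\,N_1\dots N_m$ be non-defective at $\tau=\tau_1\to\dots\to\tau_a\to\iota$, where $k\le a$. Give $x_i$ the type $\tau_i$, and let $y$ have type $\rho_1\to\dots\to\rho_r\to\iota$. Then $m\le r$, each $N_j$ is non-defective at $\rho_j$, and*
$$\rho_{m+1}\to\dots\to\rho_r\to\iota\ =\ \tau_{k+1}\to\dots\to\tau_a\to\iota .$$

*Proof.* First, a variable of type $\alpha$ that is non-defective at $\beta$ satisfies $\alpha=\beta$. Indeed, the two arities agree by Definition 3.1, and the argument types agree by induction on the total size of $\alpha$ and $\beta$.

Now apply $Q$ to $a$ fresh variables. Since $Q$ is non-defective, $m+a-k=r$ and all $r$ arguments of $y$ are non-defective. The last $a-k$ of them are variables, to which the first observation applies. ∎

**Lemma 3.7 (Conservativity).** *Suppose that $\mathcal S$ is not defective. If a simply typed instance $(F,N,\sigma,\tau)$ is solvable in $\mathcal S$, then it has a simply typed solution with at most one free variable, of type $\iota$. If $\sigma$ is a κ-type, then it has a closed simply typed solution.*

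*Proof.* Assume that $N$ is normal. Let $M$ be a solution in $\mathcal S$, and take $M'$ from Theorem 2.5. As a reduct of $M$, it is non-defective at $\sigma$.

Descend through $M'$ with expected types, starting from $\sigma$. Stop at a subterm $Q$ of expected type $\tau'$ if it is a cut, or if it is a head normal form with more than $\operatorname{ar}(\tau')$ leading abstractions. Otherwise continue into its arguments by Lemma 3.6.

Replace each stopping point $Q_i$ by $c_i\,\vec x_i$. Here $\vec x_i$ lists the bound variables in scope, and $c_i$ is a fresh variable of the appropriate simple type. By Lemma 3.6, the resulting term $M_1$ has the simple type $\sigma$. Let $N_1=\operatorname{nf}(F\,M_1)$, a term of type $\tau$.

*No $c_i$ occurs in $N_1$.* Substitute $\lambda\vec x_i.\Omega$ for $c_i$ if $Q_i$ is a cut, where $\Omega=(\lambda x.x\,x)(\lambda x.x\,x)$. Otherwise substitute $\lambda\vec x_i.Q_i$. By Theorem 2.5, this substitution turns $N_1$ into a term with normal form $N$.

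Suppose that some $c_i$ occurs in $N_1$. Choose an outermost subterm $\lambda\vec z.c_i\,\vec P$ that is an argument or is $N_1$ itself. All head variables on the path to it are bound. Hence $N$ has the same path, and its subterm at the end of that path has the same simple type $\tau''$. That subterm is the normal form of the substitution instance of $\lambda\vec z.c_i\,\vec P$.

If $Q_i$ is a cut, this instance has no normal form. Otherwise, the term substituted for $c_i$ has more leading abstractions than the arity of the type of $c_i$. The normal form then has more than $\operatorname{ar}(\tau'')$ leading abstractions. Both cases are impossible.

Thus $N_1=N$, and the stopping points may be filled with arbitrary terms. A variable of type $\iota$ provides a term of every simple type, which proves the first claim.

Now let $\sigma$ be a κ-type. As long as no variable of type $\iota$ is in scope, the descent meets only κ-types. Indeed, if a variable of κ-type receives an argument of type $\iota$, the remaining type is a proper suffix of $\kappa$, and this is not a κ-type. Every κ-type has a closed inhabitant. So every stopping point can be filled using only the variables in its scope. ∎

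**Theorem 3.8.** *Matching is undecidable in every extension of the simple type system.*

*Proof.* If the extension is defective, apply Lemma 3.5. Otherwise, by Lemma 3.7 and (E1), each instance in Theorem 2.3 is solvable in the extension iff it has a simply typed solution. ∎

## 4. Undecidability of Intersection Type Inhabitation

The atoms of CDZ, DHM, and Scott$(L)$ are constants with axioms of their own, so (E3) is not available for them. We show that finitely many instances of a simple type suffice to control the shape of an inhabitant.

Fix a β-sound, $\mathsf U$-approximable natural theory with types $p,p',q,q'$ such that
$$p\sim p'\to p,\qquad q\sim q'\to q,\qquad p\le q',\qquad p\not\le q,\qquad\mathsf U\not\le p.\tag{$*$}$$

### Notation

Let $n$ be as in Theorem 2.6. For $1\le i\le n$, put
$$T_i:=p^{i-1}\to q\to p^{n-i}\to q,\qquad Y:=q^n\to p,\qquad Z:=(p^n\to p)\cap(q^n\to q).$$
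Let $\mathcal G=\{T_1,\dots,T_n,Y,Z\}$. Represent elements of the finite model by
$$[i]:=T_i\quad(i\in X_\iota),\qquad[g]:=\bigcap_{d\in X_\rho}\big([d]\to[g(d)]\big)\quad(g\in X_{\rho\to\tau}).$$
For $f\in X_\sigma$, the reduction produces the type
$$\Theta(f):=[f]\cap\bigcap_{G\in\mathcal G}\sigma[G].$$

**Lemma 4.1.** *If a closed simply typed term $M$ denotes $f$, then $\vdash M:\Theta(f)$. This holds for any choice of the types in $\mathcal G$. The only subtyping needed is intersection elimination.*

*Proof.* Instantiating the simple typing of $M$ gives $M:\sigma[G]$. Induction on simply typed terms gives $\{y:[v(y)]\}\vdash M:[\,[\![M]\!]_v]$ for every valuation $v$, using intersection introduction at abstractions and elimination at applications. ∎

The following example shows what each kind of type in $\mathcal G$ excludes.

**Example 4.2.** Work in CDZ with $p=1$, $q=0$, and $n=2$.

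1. For $\sigma=\iota\to\iota$, the term $\lambda y\,x_1x_2.\,y\,x_2\,x_1$ inhabits $[f]$ for the non-definable transposition $f$. It does not have type $\sigma[T_1]$.
2. For $\sigma=\iota\to\iota\to\iota$, the term $\lambda y\,y'x_1x_2.\,y\,(y'x_1x_2)\,x_2$ has the types $\sigma[T_i]$ and $\sigma[Z]$, but not $\sigma[Y]$.
3. For $\sigma=(\iota\to\iota)\to\iota\to\iota$, the term $\lambda g\,y\,x_1x_2.\,g\,(\lambda x_1'x_2'.\,y\,x_1x_2)\,x_1x_2$ has the types $\sigma[T_i]$ and $\sigma[Y]$, but not $\sigma[Z]$.

### Syntactic Constraints

Call a type *weak* if it is a supertype of some $A_1\to\dots\to A_k\to p$, where $k\ge0$. The types $\mathsf U$, $p$, $q'$, and all $\rho[Y]$ are weak.

**Lemma 4.3.** *If $Q$ is normal and $\Gamma\vdash Q:q$, then the head variable of $Q$ is free and its type is not weak.*

*Proof.* Apply $Q$ to sufficiently many fresh variables of type $q'$. By Lemma 2.9, the normal form $g\,\vec Q$ has type $q$. Here $g$ is the head variable of $Q$ if that is free, and a fresh variable otherwise.

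Suppose that $g$ has a weak type, and lower it to $A_1\to\dots\to A_k\to p$. We may assume that $\vec Q$ has at least $k$ entries. Since $p\sim p'\to p$, the least type of $g\,\vec Q$ is then $p$ or $\mathsf U$. This contradicts $p\not\le q$. ∎

**Definition 4.4 (Frames, well-shaped terms).** A *frame* consists of a simple type environment $\Delta$, whose variables are called *proper*, and a finite set of *auxiliary* variables, each with a *position* in $\{0,\dots,n\}$.

A normal term $P$ is *well-shaped at $\tau$* if for each $G\in\mathcal G$ there is an environment $\Gamma_G$ on the variables of the frame such that:

- $\Gamma_G\vdash P:\tau[G]$, and $\Gamma_G(y)=\Delta(y)[G]$ for proper $y$;
- in $\Gamma_{T_i}$, all auxiliary variables of position other than $i$ have weak types;
- in $\Gamma_Z$, all auxiliary variables of nonzero position have weak types.

Let $\tau=\tau_1\to\dots\to\tau_a\to\iota$. An *extended frame* adds fresh proper variables $u_l:\tau_l$, auxiliary variables $x_i$ of position $i$ for $1\le i\le n$, and auxiliary variables $\vec z$ of position $0$.

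**Lemma 4.5 (Shape).** *If $P$ is well-shaped at $\tau$ and $\vec z$ is long enough, then*
$$\operatorname{nf}(P\,\vec u\,\vec x\,\vec z)=h\,N_1\dots N_r\,P_1\dots P_n\,\vec R ,$$
*where:*

1. *$h$ is proper, with type $\rho_1\to\dots\to\rho_r\to\iota$;*
2. *each $N_j$ is well-shaped at $\rho_j$ in the extended frame;*
3. *the head variable of each $P_i$ is $x_i$.*

*Proof.* For long $\vec z$, the normal form $B$ is a variable $h$ applied to as many arguments as we require. Extend each $\Gamma_G$ by $u_l:\tau_l[G]$ and by the declarations below. By Lemma 2.9, $B$ has the type in the last column.

| Environment | Extends | $\vec x$ | $\vec z$ | Type of $B$ |
|---|---|---|---|---|
| $\Gamma_{T_i}^+$ | $\Gamma_{T_i}$ | $x_i:q$, the others $p$ | $q'$ | $q$ |
| $\Gamma_Y^+$ | $\Gamma_Y$ | all $q$ | $p'$ | $p$ |
| $\Gamma_Z^+$ | $\Gamma_Z$ | all $p$ | $p'$ | $p$ |
| $\Gamma_Z^{++}$ | $\Gamma_Z$ | all $q$ | $q'$ | $q$ |

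The first three rows satisfy the conditions on environments in Definition 4.4.

*Item 1.* Apply Lemma 4.3 in $\Gamma_{T_1}^+$ and in $\Gamma_{T_2}^+$. An auxiliary $h$ would have both position $1$ and position $2$. So $h$ is proper.

*Item 2.* In none of these environments is the least type of $B$ equivalent to $\mathsf U$. By Lemma 2.9, $\Gamma_G^+\vdash N_j:\rho_j[G]$ for all $G$ and $j$.

*Item 3.* For the same reason, $P_i:q$ holds in $\Gamma_Y^+$ and in $\Gamma_{T_i}^+$. It also holds in $\Gamma_Z^{++}$. Otherwise the component $q^n\to q$ of $Z$ would not apply, and the least type of $B$ would be $p$ or $\mathsf U$.

Apply Lemma 4.3 to $P_i$ in these three environments. By $\Gamma_Y^+$, its head variable is not proper. By $\Gamma_{T_i}^+$, it has position $i$. By $\Gamma_Z^{++}$, it does not belong to the original frame. The only remaining variable is $x_i$. ∎

**Definition 4.6 (Skeleton).** In the situation of Lemma 4.5, put
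$$\operatorname{sk}(P):=\lambda\vec u.\ h\ \operatorname{sk}(N_1)\dots\operatorname{sk}(N_r).$$

This recursion terminates. Order the pairs $(P,\tau)$ lexicographically by the size of $P$ and then by $|\tau|+|\Delta(P)|$, where $|\Delta(P)|:=0$ unless $P$ is a proper variable.

If $P$ is not a variable, each $N_j$ is a variable or a renamed proper subterm of $P$, so the first component decreases. If $P$ is a variable, then $P=h$, and each $N_j$ is one of the fresh variables. The second component decreases, because $\rho_j$ is a proper part of $\Delta(h)$ and each $\tau_l$ is a proper part of $\tau$.

By construction, $\Delta\vdash\operatorname{sk}(P):\tau$ in the simple type system.

### Semantic Constraints

The skeleton discards parts of $P$. The following lemma shows that these parts cannot change the represented element.

**Lemma 4.7.** *Let $P$ be well-shaped at $\tau$, and let $v$ be a valuation for $\Delta$. Let $\Gamma$ be an environment on the frame with $\Gamma(y)=[v(y)]$ for all proper $y$. If $f\in X_\tau$ and $\Gamma\vdash P:[f]$, then $[\![\operatorname{sk}(P)]\!]_v=f$.*

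*Proof.* We use induction along Definition 4.6. Take $d_l\in X_{\tau_l}$ for $l=1,\dots,a$, and put $c=f(d_1)\dots(d_a)$ and $v'=v[\vec u:=\vec d]$.

Extend $\Gamma$ by $u_l:[d_l]$, by $x_c:q$ and $x_i:p$ for $i\ne c$, and by $\vec z:q'$. In this environment,
$$h\,N_1\dots N_r\,P_1\dots P_n\,\vec R:q .$$
The type of $h$ is equivalent to the intersection, over all tuples $\vec e$, of the types
$$[e_1]\to\dots\to[e_r]\to T_{v'(h)(e_1)\dots(e_r)} .$$
By the induction hypothesis, $N_j:[e_j]$ implies $e_j=[\![\operatorname{sk}(N_j)]\!]_{v'}$. So at most one component applies, and one must apply because $\mathsf U\not\le q$.

Hence $h\,\vec N$ has least type $T_b$, where $b=[\![h\,\operatorname{sk}(N_1)\dots\operatorname{sk}(N_r)]\!]_{v'}$. It follows that $P_b:q$. The head variable of $P_b$ is $x_b$, so by Lemma 4.3 the type of $x_b$ is not weak. Therefore $b=c$. Since $\vec d$ was arbitrary, the claim follows. ∎

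**Theorem 4.8.** *Inhabitation is undecidable in every β-sound, $\mathsf U$-approximable natural theory that has types satisfying $(*)$.*

*Proof.* We show that $\Theta(f)$ is inhabited iff $f$ is definable, and conclude by Theorem 2.6. One direction is Lemma 4.1.

Conversely, if $\Theta(f)$ is inhabited, then $z:\mathsf U\vdash P:\Theta(f)$ for a normal $P$. This $P$ is well-shaped at $\sigma$ in the frame whose only variable is $z$, auxiliary of position $0$. By Lemma 4.7, the closed term $\operatorname{sk}(P)$ denotes $f$. ∎

**Corollary 4.9.** *Inhabitation is undecidable in CDZ, DHM, HL, and in Scott$(L)$ for every finite lattice $L$ with at least three elements.*

*Proof.* In CDZ and DHM take $p=1$ and $q=0$. In Scott$(L)$ take two elements other than $\mathsf U$, named so that $p\not\le q$, and take $p'=q'=\mathsf U$.

For HL, note that the type $\Theta(f)$ constructed for CDZ does not contain $\mathsf U$. Lemma 4.1 holds in HL, and every HL derivation is a CDZ derivation. ∎

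## 5. On the Systems of Honsell–Ronchi Della Rocca and Plotkin

### The System HR

In HR a term $H\,R$ has type $0$ whenever $H:1$ and $R:0$. The head variable therefore no longer accounts for the type of a term, and Lemma 4.3 fails. We search among the arguments instead.

Keep the definitions of $\mathcal G$, $[f]$, and $\Theta(f)$, but now put
$$T_i:=\mathsf U^{i-1}\to1\to\mathsf U^{n-i}\to1,\qquad Y:=0^n\to1,\qquad Z:=(\mathsf U^n\to1)\cap(1^n\to0).$$
In Definition 4.4, replace the two conditions on auxiliary variables by the following.

- Variables of position $0$ have type $1$ in every $\Gamma_G$.
- A variable of position $j\ge1$ has type $0$ in $\Gamma_Y$, type $1$ in $\Gamma_{T_j}$, and type $\mathsf U$ in all other $\Gamma_G$.

An environment on a frame is *regular* if each auxiliary variable has type $0$, $1$, or $\mathsf U$, and each proper variable $y$ has a type of the form $\Delta(y)[G]$ with $G\in\mathcal G$, or $[g]$ with $g\in X_{\Delta(y)}$.

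A *call* is an auxiliary variable, or a proper variable $y$ applied to exactly $\operatorname{ar}(\Delta(y))+n$ arguments. In a regular environment, the least type of a call is $0$, $1$, or $\mathsf U$.

**Lemma 5.1.** *Let $Q$ be normal, and let $\Gamma_0\vdash Q:0$ with $\Gamma_0$ regular. There are fresh auxiliary variables $\vec z$ of position $0$ and a call $K$ such that:*

1. *$\Gamma_0,\vec z:1\vdash K:0$;*
2. *for every regular $\Gamma$ on the same frame, $\Gamma\vdash Q:1$ implies $\Gamma,\vec z:1\vdash K:1$;*
3. *each argument of $K$ is a variable or a renamed proper subterm of $Q$.*

*Proof.* We use induction on the size of $Q$. Applying $Q$ to a fresh variable of type $1$ preserves both type $0$ and type $1$. After enough such steps the normal form is $K'\,R_1\dots R_m$, where $K'$ is a call.

By Lemma 2.9, the least type of an application $H\,R$ is as follows.

| Least type of $H$ | $R:0$ | $R:1$ but not $R:0$ | otherwise |
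|---|---|---|---|
| $0$ | $0$ | $0$ | $\mathsf U$ |
| $1$ | $0$ | $1$ | $\mathsf U$ |
| $\mathsf U$ | $\mathsf U$ | $\mathsf U$ | $\mathsf U$ |

So if $K'\vec R:1$, then $K'$ and all $R_l$ have type $1$. If $K'\vec R:0$, then $K'$ or some $R_l$ has type $0$.

If $K'$ has type $0$ in the extension of $\Gamma_0$, take $K=K'$. Otherwise some $R_l$ has type $0$ there. It is not a fresh variable, since $1\not\le0$. It is thus a renamed proper subterm of $Q$, and the induction hypothesis applies to it. ∎

**Theorem 5.2.** *Inhabitation is undecidable in HR.*

*Proof.* Let $P$ be well-shaped at $\tau$, and put $Q=\operatorname{nf}(P\,\vec u\,\vec x)$. Extend each $\Gamma_G$ to $\Gamma_G^+$ as the positions prescribe. Let $\Gamma_Z^{++}$ be $\Gamma_Z^+$ with $x_1,\dots,x_n$ declared of type $1$ instead of $\mathsf U$. Then $Q:1$ in every $\Gamma_G^+$, and $Q:0$ in $\Gamma_Z^{++}$.

*Shape.* Apply Lemma 5.1 to $Q$ and $\Gamma_Z^{++}$, and add the resulting declarations $\vec z:1$ to all environments. No auxiliary variable has type $0$ in $\Gamma_Z^{++}$. So the call is
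$$K=h\,N_1\dots N_r\,P_1\dots P_n$$
with $h$ proper. Its type $0$ requires the component $1^n\to0$ of $Z$, so every $P_i$ has type $1$ in $\Gamma_Z^{++}$.

Moreover, $K:1$ in every $\Gamma_G^+$. Hence the $N_j$ are well-shaped at the argument types of $h$. Also $P_i:1$ in $\Gamma_{T_i}^+$, and $P_i:0$ in $\Gamma_Y^+$.

Apply Lemma 5.1 to $P_i$ and $\Gamma_Y^+$, obtaining a call $K_i$. In $\Gamma_Y^+$, calls with proper head and variables of position $0$ do not have type $0$. So $K_i$ is an auxiliary variable of nonzero position.

By item 2 of the lemma, $K_i$ has type $1$ in $\Gamma_{T_i}^+$ and in $\Gamma_Z^{++}$. The former forces position $i$, and the latter excludes the original frame. Thus $K_i=x_i$. Consequently, in every regular environment,
$$P_i:1\quad\text{implies}\quad x_i:1.\tag{$**$}$$

*Skeleton.* Define $\operatorname{sk}(P)$ as in Definition 4.6. The termination argument is unchanged, provided that $h=P$ whenever $P$ is a variable. If this failed, the search in Lemma 5.1 would pass to an argument that is a variable. All arguments of $K$ would then be among the $\vec z$, contradicting $P_1:0$ in $\Gamma_Y^+$.

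*Semantics.* We repeat the proof of Lemma 4.7 for regular $\Gamma$. This time declare $x_c:1$, $x_i:\mathsf U$ for $i\ne c$, and $\vec z:1$. Then $Q:1$, and hence $K:1$. As before, the induction hypothesis shows that $h\,\vec N$ has least type $T_b$, where $b$ is the value of the body of the skeleton. So $P_b:1$. By $(**)$ we have $x_b:1$, and therefore $b=c$.

Finally, if $\Theta(f)$ is inhabited, then $z:1\vdash P:\Theta(f)$ for a normal $P$ by Theorem 2.8. Give $z$ position $0$. Then $P$ is well-shaped and $\operatorname{sk}(P)$ denotes $f$. The converse is Lemma 4.1. ∎

### Plotkin's System

Here the single atom $o$ is not a function type, and one shape constraint suffices.

**Theorem 5.3.** *Inhabitation is undecidable in Plotkin's system.*

*Proof.* Put $T_i:=o^i\to o$ and consider the type $[f]\cap\sigma[o]$. If $f$ is definable, this type is inhabited as in Lemma 4.1. Conversely, an inhabitant is also an inhabitant in BCD, where we may take it to be a normal $P$ with one free variable of type $\mathsf U$.

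In BCD no abstraction has type $o$, no arrow type is below $o$, and $o\le A\to B$ implies $B\sim\mathsf U$ [BDS13, Part III]. Suppose that a normal $P$ has type $\tau[o]$, with each proper variable $y$ declared of type $\Delta(y)[o]$. Then $\operatorname{nf}(P\,\vec u)$ has type $o$. It is therefore $h\,N_1\dots N_r$, with $h$ proper of arity $r$ and $N_j:\rho_j[o]$. This defines $\operatorname{sk}(P)$ as before.

The induction of Lemma 4.7 now gives $T_b\le T_c$ in place of its last step. By β-soundness and the facts above, this forces $b=c$. So $\operatorname{sk}(P)$ denotes $f$. ∎

**Remark 5.4.** A type $A$ is inhabited iff the equation $(\lambda x.I)\,\mathsf X=_\beta I$ has a solution of type $A$. Matching, with intersection types allowed in the input, is thus undecidable in every system of Corollary 4.9 and Theorems 5.2 and 5.3.

## 6. Conclusion

No extension of the simple type system that is closed under application and instantiation makes β-matching decidable. An extension with a defect simulates untyped computation. In an extension without defects, the instances of [Dud26] keep their answers. Our proof needs (E3) to turn a defect into a cast, and we do not know whether the theorem holds without that condition.

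For intersection types, finitely many instances of a simple type take the place of (E3). They force an inhabitant to have a simply typed skeleton with the required denotation. This yields undecidability of inhabitation in CDZ, DHM, HL, HR, Plotkin's system, and Scott$(L)$ for $|L|\ge3$. Among the systems catalogued in [BDS13, Chapter 13], only Scott's system over the two-element lattice is covered neither by these results nor by the earlier ones recalled in Section 1. We make no claim about it.

The proofs have not been mechanized. The existing development of [Dud26] supplies Theorem 2.3 and would be a natural basis for mechanizing Section 3.
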